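\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem,tikz,hyperref}
\setenumerate{label={\normalfont (\roman*)},itemsep=0pt}
\renewcommand{\subset}{\subseteq}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\hF}{\breve{F}}
\newtheorem{mainresult}{Theorem}
\newtheorem{maincor}[mainresult]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Minimal counterexamples for order-compatible paths]{The minimal counterexamples to the ubiquity of order-compatible paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that two vertices of a graph are joined by infinitely many edge-disjoint paths, but not by infinitely many that are also pairwise order-compatible. We show that the graph has one of two explicit graphs as a minor, and that this pair is unique up to minor-equivalence. Among the infinitely edge-connected graphs in which every two vertices behave like this, Kurkofka's whirl graph is the unique minor-minimal one. We also determine the minimal counterexample for every uncountable cardinal that has one, and we prove that order-compatible paths admit no Menger-type theorem.
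\end{abstract}

\maketitle

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=.33]
\foreach \x/\d in {0/9,0/3,18/3,0/1,6/1,18/1,24/1}{
 \draw[line width=3pt,gray] ({\x+\d},0)--({\x+2*\d},0);
 \draw (\x,0) arc[start angle=180,end angle=0,x radius=\d,y radius={0.5*\d}];
 \draw ({\x+\d},0) arc[start angle=180,end angle=360,x radius=\d,y radius={0.5*\d}];}
\node[left] at (0,0) {$0$};
\node[right] at (27,0) {$1$};
\end{tikzpicture}
\caption{Three levels of $Z(J)$. Each grey bar is a copy of $J$.}
\label{fig:Z}
\end{figure}

\section{Introduction}

\noindent ``Are $a$ and $b$ necessarily connected by $\delta$ paths such that [\ldots] no two have an edge in common, and the common vertices of any two of the paths always occur in the same order along both going from $a$ to $b$?'' Dirac~\cite{Dirac} asked this in 1963 about vertices that are joined by an infinite number $\delta$ of edge-disjoint paths. Paths whose common vertices occur in the same order are called \emph{order-compatible}. As in~\cite{PRS}, we write $u\sim_\delta v$ if there are $\delta$ edge-disjoint $u$--$v$ paths, and $u\approx_\delta v$ if these can be chosen pairwise order-compatible. A \emph{$\delta$-counterexample} is a graph with two specified vertices $u,v$ such that $u\sim_\delta v$ but $u\not\approx_\delta v$. We omit $\delta$ when it is $\aleph_0$.

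For finite $\delta$ the two relations agree; see Kneip's proof in~\cite{Whirl}. A counterexample thus shows that edge-disjoint order-compatible paths are not \emph{ubiquitous}: arbitrarily many need not give infinitely many. Zelinka~\cite{Z67,Z68} constructed $\delta$-counterexamples for all infinite $\delta$ of countable cofinality. Pitz, Real and Schaut~\cite{PRS} recently proved that there are none for any other~$\delta$.

Kurkofka~\cite{Whirl} found a planar graph in which every pair of vertices fails. An interval $[k/3^n,(k+1)/3^n]\subset[0,1]$ is \emph{triadic of depth $n$}. The \emph{whirl graph} $W$ has the endpoints of the triadic intervals as its vertices. For each such interval $[x,y]$ of depth $n-1$, with trisection points $a<b$, it has three edges $xb$, $ba$ and $ay$ of \emph{level}~$n$. Let us say that an infinitely edge-connected graph is an \emph{$\Omega$-graph} if $u\not\approx v$ for all distinct vertices $u,v$. The main theorem of~\cite{Whirl} says that $W$ is a planar $\Omega$-graph.

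These results tell us for which cardinals counterexamples exist. Here we determine what every counterexample must contain.

Let $\cC_n$ consist of the $2^n$ triadic intervals of depth $n$ that remain in the construction of the Cantor set. We call these \emph{Cantor intervals} and write $C^*$ for the set of endpoints of all Cantor intervals. If $[x,y]\in\cC_{n-1}$ has trisection points $a<b$, then $xb$ and $ay$ are \emph{long edges} of level $n$, and $[a,b]$ is a \emph{gap}. Given a graph $J$ with two \emph{terminals}, let $Z(J)$ consist of $C^*$, all long edges, and for each gap $[a,b]$ a new copy of $J$ with terminals $a$ and $b$; see Figure~\ref{fig:Z}. The terminals of $Z(J)$ and of $W$ are $0$ and~$1$. The graph $Z(K^2)$ is the subgraph $G^*$ of $W$ studied in~\cite[\S3]{Whirl}.

We need two choices of $J$. One is $K_{2,\aleph_0}$, whose terminals are its vertices of infinite degree. The other is the \emph{halved Farey graph} $\hF$, which has an edge between the endpoints of each dyadic interval $[k/2^n,(k+1)/2^n]\subset[0,1]$ and has terminals $0,1$. Put
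\[ Z_K:=Z(K_{2,\aleph_0})\qquad\text{and}\qquad Z_F:=Z(\hF). \]
A minor of a counterexample is \emph{rooted} if the branch sets of its terminals contain $u$ and $v$, respectively. Graphs that are minors of each other are \emph{minor-equivalent}.

\begin{mainresult}\label{thm:pair}
Every counterexample contains $Z_K$ or $Z_F$ as a rooted minor. Both graphs are counterexamples, and neither is a minor of the other.
\end{mainresult}

Hence, up to minor-equivalence, $\{Z_K,Z_F\}$ is the only set of pairwise incomparable counterexamples such that every counterexample has a minor in it. In particular, the whirl graph is not a minor of every counterexample. It does become unavoidable when all pairs of vertices fail, which gives a converse of Kurkofka's theorem:

\begin{mainresult}\label{thm:whirl}
Every $\Omega$-graph contains the whirl graph as a minor. Thus, up to minor-equivalence, the whirl graph is the unique minor-minimal $\Omega$-graph.
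\end{mainresult}

It remains to consider uncountable $\delta$ of countable cofinality. Fix uncountable regular cardinals $\delta_1<\delta_2<\cdots$ with supremum $\delta$. Let $Z_\delta$ arise from $Z(K_{2,\delta})$ by replacing each long edge of level $n$ with a copy of $K_{2,\delta_n}$.

\begin{mainresult}\label{thm:singular}
Let $\delta$ be an uncountable cardinal of countable cofinality. Then $Z_\delta$ is a $\delta$-counterexample, and it is a rooted minor of every $\delta$-counterexample.
\end{mainresult}

We have not compared $Z_K$ and $Z_\delta$ with Zelinka's constructions; what we claim as new is that they are unavoidable. Our theorems are modelled on the results about unavoidable minors for infinite edge-connectivity in~\cite{FareyChar,Typical,PRS2}. Those results do not distinguish $\sim$ from $\approx$: the Farey graph, for instance, has $u\approx v$ for all $u,v$.

\subsection*{Applications}

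Since $Z_K$ is a minor of every $Z_\delta$, Theorems~\ref{thm:pair} and~\ref{thm:singular} combine with~\cite{PRS} to settle Dirac's question for every minor-closed class.

\begin{maincor}
Dirac's question has a positive answer, for all cardinals, in a minor-closed class of graphs if and only if the class contains neither $Z_K$ nor $Z_F$.
\end{maincor}

We also obtain a description of $\approx$ that does not refer to any order.

\begin{maincor}\label{cor:K4}
We have $u\approx v$ in $G$ if and only if $u\sim v$ in some subgraph of $G$ that has no $K^4$ minor.
\end{maincor}

One would like a dual description as well, in the way that a finite cut certifies $u\not\sim v$. Our minors do not provide one, as $K^{\aleph_0}$ contains both $Z_K$ and $Z_F$. In fact there is none, even for planar graphs.

\begin{mainresult}\label{thm:analytic}
There is a countable planar graph $U$ with vertices $u,v$ such that
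\[ \{\,F\subset E(U) : u\approx v\text{ in }(V(U),F)\,\} \]
is a complete analytic subset of $2^{E(U)}$.
\end{mainresult}

The complement of this set is therefore not analytic. So $u\not\approx v$ cannot be equivalent to the existence of a countable certificate, such as a separator, an ordering or a decomposition, whose correctness is a Borel condition.

Finally, we ask whether the minor relation in Theorems~\ref{thm:pair} and~\ref{thm:whirl} can be strengthened. A minor is \emph{tight} if its branch sets are finite.

\begin{mainresult}\label{thm:tight}\leavevmode
\begin{enumerate}
\item There is an $\Omega$-graph $W'$ that is a tight minor of every $\Omega$-graph. None of $W$, $Z_K$ and $Z_F$ is a tight minor of $W'$.
\item For every countable set of counterexamples, some countable planar $\Omega$-graph contains none of them as a topological minor.
\end{enumerate}
\end{mainresult}

Section~\ref{sec:lines} contains our tools. Theorems~\ref{thm:pair} and~\ref{thm:whirl} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:singular} in Section~\ref{sec:singular}. Section~\ref{sec:dual} deals with Corollary~\ref{cor:K4} and Theorem~\ref{thm:analytic}, and Section~\ref{sec:tight} with Theorem~\ref{thm:tight}.

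\section{Grain lines and twists}\label{sec:lines}

\noindent Our notation follows~\cite{Diestel}. Graphs are simple unless we call them multigraphs, and $\N=\{1,2,\ldots\}$.

Kurkofka~\cite{FareyChar} showed that infinitely many edge-disjoint $u$--$v$ paths have a linearly ordered limit, which he calls a \emph{grain line}; see also~\cite{KK}. We need a version in which every vertex of the limit eventually separates $u$ from $v$, as in the whirl graph~\cite[Lemma~2.2]{Whirl}. We obtain it by making the limit minimal.

\begin{lemma}\label{lem:line}
Let $u\ne v$, and let $\Gamma_1\supseteq\Gamma_2\supseteq\cdots$ be graphs that each contain a $u$--$v$ path. Then there are $u$--$v$ paths $P_n\subset\Gamma_n$ and a linearly ordered vertex set $L$, with least element $u$ and greatest element $v$, such that for $L_n:=L\cap V(P_n)$:
\begin{enumerate}[label={\normalfont(L\arabic*)}]
\item $L_1\subset L_2\subset\cdots$ and $L=\bigcup_n L_n$;
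\item no vertex outside $L$ lies on two of the paths;
\item if $m>n$, $z\in L_n$ and $x\in L_m$, then $x$ precedes $z$ on $P_m$ if and only if $x<z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a set $X\subset V(\Gamma_1)$ with $u,v\in X$ \emph{sufficient} if $\Gamma_n-S$ contains a $u$--$v$ path for every $n$ and every finite set $S$ disjoint from $X$. The set $V(\Gamma_1)$ is sufficient. So is the intersection of any chain of sufficient sets, because a finite set that avoids the intersection avoids a member of the chain. By Zorn's lemma there is a minimal sufficient set $X$. For each $z\in X\setminus\{u,v\}$, minimality yields a number $n(z)$ and a finite set $S(z)$ disjoint from $X$ such that every $u$--$v$ path in $\Gamma_{n(z)}-S(z)$ contains~$z$.

Choose the paths recursively. As $X$ is sufficient, we can take $P_m\subset\Gamma_m$ so that it avoids all vertices outside $X$ on earlier paths, and lies in $\Gamma_{n(z)}-S(z)$ for each $z\in X\setminus\{u,v\}$ on an earlier path. Put $L:=X\cap\bigcup_nV(P_n)$. Then (L2) holds. Moreover, every $u$--$v$ path in $\bigcup_{m>n}P_m$ contains all of $L_n$, which gives (L1).

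Let $z\in L_n$ and $m,m'>n$. No vertex $x$ precedes $z$ on $P_m$ and follows $z$ on $P_{m'}$, since otherwise $uP_mx\cup xP_{m'}v$ would contain a $u$--$v$ path avoiding $z$. Hence any two vertices of $L$ appear in the same order on all but finitely many of the paths, and we order $L$ accordingly. Taking $m'$ large in the same observation gives (L3).
\end{proof}

Given $L$ and the paths $P_n$, a \emph{link of level $n$} is a non-trivial subpath of $P_n$ that meets $L$ exactly in its ends. Let $H$ be the multigraph on $L$ whose edges are the links, where links of different levels count as different. Let $H_n$ be its spanning subgraph formed by the links of level at least $n$. An \emph{interval} of $L$ is a set $[x,y]$ with $x<y$ in $L$. By (L3), for large $m$ the path $P_m$ passes $x$ before $y$ and meets $L$ in between only in $[x,y]$. Hence
\begin{equation}\label{eq:convex}
\text{every non-empty convex subset of $L$ is connected in every $H_n$.}
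\end{equation}
In particular, every interval contains both ends of links of arbitrarily high level.

An interval $[x,y]$ is \emph{straight} if every $H_n$ contains an $x$--$y$ path whose vertices increase, and \emph{twisted} otherwise. A \emph{twist} consists of vertices $p<r<q<s$ and links $pq$ and $rs$ such that $[p,r]$ and $[q,s]$ are twisted. Its \emph{middle} is $[r,q]$. The next lemma is the heart of the paper.

\begin{lemma}\label{lem:twist}
For every $n$, every twisted interval contains a twist whose links have level at least $n$.
\end{lemma}

\begin{proof}
Let $[x,y]$ be twisted. By increasing $n$ we may assume that $H_n$ has no increasing $x$--$y$ path. Let $R$ be the set of vertices that can be reached from $x$ by an increasing path in $H_n$. Thus $x\in R$ and $y\notin R$. By \eqref{eq:convex}, $H_n$ has an $x$--$y$ path $P$ inside $[x,y]$. Let $t$ be the greatest vertex of $P$ in $R$.

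As $t<y$, the path $P$ has a link $rs$ with $r\le t<s$. Then $s\notin R$, hence $r\notin R$, and so $x<r<t$. An increasing $x$--$t$ path in $H_n$ lies in $R$. It therefore misses $r$, and has a link $pq$ with $x\le p<r<q\le t$. Since $p,q\in R$ and $r,s\notin R$, neither $[p,r]$ nor $[q,s]$ is straight.
\end{proof}

Most of our branch sets will be convex subsets of $L$, found as follows. Let $\cD$ be a set of non-degenerate closed subintervals of $[0,1]$, including $[0,1]$, any two of which are nested or have disjoint interiors. A \emph{placement} of $\cD$ assigns to each $D\in\cD$ an interval $I_D=[x_D,y_D]$ of $L$ so that
\[ D\subset D'\ \Rightarrow\ I_D\subset I_{D'}\qquad\text{and}\qquad \max D\le\min D'\ \Rightarrow\ y_D\le x_{D'}. \]
For an endpoint $w$ of a member of $\cD$, let $B_w$ be the convex hull of all $x_D$ with $\min D=w$ and all $y_D$ with $\max D=w$, together with $u$ if $w=0$ and with $v$ if $w=1$. By \eqref{eq:convex}, $B_w$ is connected in $H$.

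\begin{lemma}\label{lem:place}
Let $w<w'$ be endpoints. Let $D\in\cD$ be contained in $[w,w']$, and suppose that no proper subinterval of $D$ in $\cD$ contains $w$ or $w'$. Then all elements of $B_w$ are at most $x_D$, and all elements of $B_{w'}$ are at least $y_D$. In particular, $B_w\cap B_{w'}=\emptyset$.
\end{lemma}

\begin{proof}
Let $D'\in\cD$. If $\max D'=w$, then $y_{D'}\le x_D$. If $\min D'=w$, then $D'$ is not a proper subinterval of $D$. So it contains $D$ or lies to the left of $D$, and in both cases $x_{D'}\le x_D$. The claim about $B_{w'}$ is symmetric.
\end{proof}

\section{Proof of Theorems 1 and 2}\label{sec:main}

\noindent Let $Q_1,Q_2,\ldots$ be edge-disjoint $u$--$v$ paths in a graph $G$, and apply Lemma~\ref{lem:line} with $\Gamma_n:=\bigcup_{m\ge n}Q_m$. Each edge lies in only finitely many $\Gamma_n$. So by passing to a subsequence, which preserves (L1)--(L3), we may assume that the paths $P_n$ are edge-disjoint. The links then form a subdivision of $H$ in $G$.

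\begin{lemma}\label{lem:straight}
If $[x,y]$ is straight, then $x\approx y$ in $G$.
\end{lemma}

\begin{proof}
Choose infinitely many increasing $x$--$y$ paths in $H$, no two of which use a common level. The corresponding paths in $G$ are edge-disjoint. By (L2) they meet only in $L$, where each of them increases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:whirl}]
Let $G$ be an $\Omega$-graph, and construct $L$ as above for any two vertices $u,v$. By Lemma~\ref{lem:straight}, all intervals of $L$ are twisted. We place the triadic intervals recursively, starting with $I_{[0,1]}:=[u,v]$.

Suppose that $D=[x,y]$, with trisection points $a<b$, has been placed. Choose a twist $p<r<q<s$ in $I_D$, and a link $r'q'$ with $r\le r'<q'\le q$. Place $[x,a]$, $[a,b]$ and $[b,y]$ on $[p,r]$, $[r',q']$ and $[q,s]$. Then the links $pq$, $q'r'$ and $rs$ join $B_x$ to $B_b$, $B_b$ to $B_a$, and $B_a$ to $B_y$.

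Strictly between any two vertices of $W$ there lies a triadic interval, so the sets $B_w$ are disjoint by Lemma~\ref{lem:place}. They form a model of $W$ in $H$. Thus $W$ is a minor of $G$, and $W$ is itself an $\Omega$-graph by~\cite[Theorem~1]{Whirl}.
\end{proof}

Theorem~\ref{thm:pair} needs three more lemmas. The first fills the gaps.

\begin{lemma}\label{lem:gap}
Let $I=[r,q]$ be an interval, and let $G_I\subset G$ be the union of the links with both ends in $I$. If $I$ contains two consecutive elements of $L$, then $G_I$ has a $K_{2,\aleph_0}$ minor rooted at $r$ and $q$. Otherwise it has an $\hF$ minor rooted at $r$ and $q$.
\end{lemma}

\begin{proof}
Let $r'<q'$ be consecutive elements in $I$. By (L3), $r'P_mq'$ is a link for all large $m$, and at most one of these links is a single edge. The interiors of the others, together with the convex sets from $r$ to $r'$ and from $q'$ to $q$, yield $K_{2,\aleph_0}$.

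Now suppose that $I$ is densely ordered. Then every subinterval of $I$ can be split into two intervals, and each of these contains a link. So we can place the dyadic intervals in $I$ in such a way that $x_Dy_D$ is always a link. By Lemma~\ref{lem:place}, with $I$ in the role of $L$, the sets $B_w$ form a rooted model of $\hF$.
\end{proof}

The next lemma extends the argument for $W$ in~\cite{Whirl}.

\begin{lemma}\label{lem:counter}
The graphs $Z_K$ and $Z_F$ are counterexamples, and $Z_\delta$ is a $\delta$-counterexample.
\end{lemma}

\begin{proof}
Let $\delta=\aleph_0$ in the first two cases. In $Z_\delta$ we use the term `long edge' for the copy of $K_{2,\delta_n}$ that replaces it.

Let $F$ be a set of fewer than $\delta$ edges. For large $n$, every long edge of level $n$ and every gap can be traversed without using $F$. Go from $0$ to $1$ by traversing each $[x,y]\in\cC_{n-1}$ in the order $x,b,a,y$ and crossing the gaps between these intervals. This gives a $0$--$1$ path avoiding $F$. Hence a maximal set of edge-disjoint $0$--$1$ paths has size at least $\delta$.

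Each point of $C^*$ is either a left or a right endpoint of Cantor intervals, but not both. From a left endpoint, the only way to move directly to a greater point of $C^*$ is along a long edge of the form $xb$, and this ends in a left endpoint. Since $0$ is a left endpoint and $1$ is not, every $0$--$1$ path $P$ visits some two points of $C^*$ in decreasing order. Choose $n$ so that both are endpoints of intervals in $\cC_n$.

Once the long edges of level at most $n$ are deleted, each endpoint of an interval in $\cC_n$ separates the smaller points of $C^*$ from the greater ones. So every $0$--$1$ path avoiding these long edges visits all those endpoints in increasing order, and is not order-compatible with $P$. We deleted fewer than $\delta$ edges, so $P$ does not belong to a family of $\delta$ edge-disjoint pairwise order-compatible paths.
\end{proof}

We shall use the following standard fact.
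\begin{equation}\label{eq:helly}
\parbox{.85\textwidth}{\emph{Given a tree-decomposition and a model of $K^4$ in a graph, there is a part on which the four branch sets induce a model of $K^4$ in the torso.}}
\end{equation}
Indeed, the nodes whose parts meet a given branch set form a subtree. These four subtrees meet pairwise, so they share a node, and its part is as required.

\begin{lemma}\label{lem:incomp}
Neither of $Z_K$ and $Z_F$ is a minor of the other.
\end{lemma}

\begin{proof}
Let $J_1$ be a path of length three with its ends as terminals, and let $J_2$ be a $4$-cycle with two opposite vertices as terminals. Then $J_1$ is a rooted minor of $\hF$ but not of $K_{2,\aleph_0}$. Conversely, $J_2$ is a rooted minor of $K_{2,\aleph_0}$ but not of $\hF$. For if we add to $\hF$ a common neighbour of its terminals, all finite subgraphs are still outerplanar, so there is no $K_{2,3}$ minor.

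Let $Y_i$ arise from $K^4$ by gluing a copy of $J_i$, at its terminals, onto each edge of a $4$-cycle. It suffices to show, for $J\in\{K_{2,\aleph_0},\hF\}$, that $Y_i$ is a minor of $Z(J)$ if and only if $J_i$ is a rooted minor of $J$.

Suppose that $J_i$ is a rooted minor of $J$. In both cases this remains true when we add an edge between the terminals of $J_i$. Take $0,\frac19,\frac29,\frac13$ as the vertices of $K^4$. The two long edges between them are the diagonals. The four sides are provided, after contracting five long edges, by the copies of $J$ in the gaps $[\frac1{27},\frac2{27}]$, $[\frac19,\frac29]$, $[\frac7{27},\frac8{27}]$ and $[\frac13,\frac23]$.

Conversely, consider a model of $Y_i$ in $Z(J)$. For a Cantor interval $D=[x,y]$ with trisection points $a<b$, put $Q_D:=\{x,a,b,y\}$. These sets and the copies of $J$ are the parts of a tree-decomposition of $Z(J)$ whose adhesion sets are the pairs of endpoints of gaps and of Cantor intervals other than $[0,1]$. The torsos of the copies of $J$ have no $K^4$ minor. By \eqref{eq:helly}, the four branch sets of the $K^4$ in $Y_i$ each contain exactly one vertex of some $Q_D$.

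Every component of $Z(J)-Q_D$ has its neighbourhood in one of the pairs
\[ \{x,a\},\quad\{a,b\},\quad\{b,y\},\quad\{y,x\}. \]
If one of our four branch sets meets such a component or sends an edge to it, then it meets that neighbourhood. Each component of $J_i$ minus its terminals is adjacent to both terminals, and is modelled inside a single component of $Z(J)-Q_D$. So the four copies of $J_i$ are attached to exactly these four pairs. The inner branch sets of the copy attached to $\{a,b\}$ lie in the copy of $J$ in the gap $[a,b]$. Restricting the model to this copy of $J$ gives $J_i$ as a rooted minor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
By Lemmas~\ref{lem:counter} and~\ref{lem:incomp}, it remains to find the minor in a given counterexample $G$. The interval $[u,v]$ is twisted by Lemma~\ref{lem:straight}.

Suppose first that every twisted interval contains a twist whose middle contains two consecutive elements of $L$. Then put $J:=K_{2,\aleph_0}$ and $I_{[0,1]}:=[u,v]$, and use only such twists below. Otherwise put $J:=\hF$, and let $I_{[0,1]}$ be a twisted interval that contains no such twist. In either case, by Lemmas~\ref{lem:twist} and~\ref{lem:gap}, every twisted subinterval of $I_{[0,1]}$ contains a twist whose middle has a rooted $J$ minor.

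We now place the Cantor intervals and the gaps, keeping $I_D$ twisted for every Cantor interval $D$. Given $I_D$ for $D=[x,y]$ with trisection points $a<b$, choose such a twist $p<r<q<s$ in $I_D$. Place $[x,a]$, $[a,b]$ and $[b,y]$ on $[p,r]$, $[r,q]$ and $[q,s]$. The link $pq$ joins $B_x$ to $B_b$, and $rs$ joins $B_a$ to $B_y$. So all long edges are represented.

Between any two points of $C^*$ there is a gap, and gaps are minimal in our family of intervals. By Lemma~\ref{lem:place}, the sets $B_w$ are disjoint and avoid the interior of $I_D$ for every gap $D$. For each gap $D=[a,b]$, add the rooted model of $J$ in $G_{I_D}$, merging its terminal branch sets with $B_a\ni x_D$ and $B_b\ni y_D$. These models use pairwise different links, none of which is needed elsewhere. We obtain a model of $Z(J)$ in $G$ with $u\in B_0$ and $v\in B_1$.
\end{proof}

\section{Proof of Theorem 3}\label{sec:singular}

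\noindent The auxiliary graphs in this proof, and the way their paths are lifted to $G$, come from Pitz, Real and Schaut~\cite[\S2]{PRS}.

\begin{proof}[Proof of Theorem~\ref{thm:singular}]
By Lemma~\ref{lem:counter}, it suffices to find $Z_\delta$ in a given $\delta$-counterexample $G$. Let $\Gamma_n$ be the graph on $V(G)$ in which two vertices are adjacent if $G$ joins them by $\delta_n$ independent paths. Take $\delta_n$ edge-disjoint $u$--$v$ paths in $G$. By the $\Delta$-system lemma and the pigeonhole principle, $\delta_n$ of them meet pairwise in the same finite set and traverse it in the same order. In this order, that set forms a $u$--$v$ path in $\Gamma_n$. So Lemma~\ref{lem:line} applies and yields $L$ and paths $P_n\subset\Gamma_n$.

For each $n$ and each edge $xy$ of $P_n$, choose a \emph{bundle} of $\delta_n$ independent $x$--$y$ paths of length at least two in $G$. We can do this so that the interiors of all chosen paths are disjoint from each other and from the countable set $\bigcup_mV(P_m)$. Indeed, if we treat $n=1,2,\ldots$ in turn and list the paths needed for $n$ in order type $\delta_n$, then fewer than $\delta_n$ vertices are forbidden at each step. For a link $e$ of level $n$, let $G_e$ be the union of the bundles along it. The graphs $G_e$ are edge-disjoint and meet only in their ends. Each has a $K_{2,\delta_n}$ minor rooted at its ends.

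An increasing $u$--$v$ path in $H_n$ gives $\delta_n$ edge-disjoint pairwise order-compatible paths in $G$, the $\alpha$th of which uses the $\alpha$th path of each bundle on the way. If $[u,v]$ were straight, we could do this for every $n$, with pairwise disjoint sets of levels. Paths obtained for different $n$ would meet only in $L$, so we would have $u\approx_\delta v$. Hence $[u,v]$ is twisted.

Place the Cantor intervals and gaps as in the proof of Theorem~\ref{thm:pair}, starting from $[u,v]$. For the intervals in $\cC_{n-1}$, use twists whose links have level at least $n$. These links provide the copies of $K_{2,\delta_n}$.

It remains to find a rooted $K_{2,\delta}$ minor in each middle $[r,q]$. By \eqref{eq:convex}, there are links $r_iq_i$ of strictly increasing levels with $[r,q]\supseteq[r_1,q_1]\supseteq[r_2,q_2]\supseteq\cdots$. Let $A$ be the set of $z\in[r,q]$ with $z\le r_i$ for some $i$. Then $A$ and $[r,q]\setminus A$ are convex, and hence connected in $H$. They contain $r$ and $q$ respectively, and all the links $r_iq_i$ join them. Together these links provide $K_{2,\delta}$.
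\end{proof}

\section{Characterising order-compatibility}\label{sec:dual}

\begin{proof}[Proof of Corollary~\ref{cor:K4}]
Both $Z_K$ and $Z_F$ have a $K^4$ minor, so the backward implication follows from Theorem~\ref{thm:pair}.

Now suppose that $u\approx v$. Applying the pigeonhole principle repeatedly to a witnessing family, we find paths $Q_1,Q_2,\ldots$ in it such that each vertex of $Q_n$ lies on all later paths or on none. Let $S_n$ be the set of vertices of $Q_n$ of the first kind. Then $Q_{n+1}$ meets $U_n:=Q_1\cup\dots\cup Q_n$ exactly in $S_n$, and traverses $S_n$ in the same order as $Q_n$. The vertices of $Q_n$ outside $S_n$ have degree two in $U_n$. So $U_{n+1}$ arises from $U_n$ by suppressing vertices of degree two, doubling edges and subdividing edges. None of these operations creates a $K^4$ minor. Hence no $U_n$ has one, and neither does $\bigcup_nU_n$.
\end{proof}

A \emph{tree on $\N$} is a non-empty set of finite sequences in $\N$ that is closed under taking initial segments. The trees with an infinite branch form a complete analytic set~\cite[Theorem~27.1]{Kechris}.

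\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
Start with an edge $uv$, labelled by the empty sequence. Whenever an edge $xy$ has received a label $t$, attach to it a new copy of $W$ with terminals $x$ and $y$, and label the edges of level $n$ in this copy by $t^\frown n$. Let $U$ be the union of all these graphs. It is countable. It is planar because $W$ stays planar when we join $0$ to $1$, and gluing along edges preserves planarity.

The set in the theorem is analytic, being defined by the existence of a sequence of finite paths with a Borel property. For a tree $T$ on $\N$, let $U_T$ consist of $uv$ and the copies of $W$ attached to edges with labels in $T$. The map $T\mapsto E(U_T)$ is continuous. So it suffices to show that $u\approx v$ in $U_T$ if and only if $T$ has an infinite branch.

Let $(n_1,n_2,\ldots)$ be an infinite branch. The edges of any one level of $W$ form a $0$--$1$ path. Put $R_0:=uv$, and obtain $R_k$ from $R_{k-1}$ by replacing each edge with the path of level $n_k$ in the copy of $W$ attached to it. The edges of $R_k$ have label $(n_1,\ldots,n_k)$, so these paths are edge-disjoint and lie in $U_T$. Each is a subdivision of all the earlier ones, so they are pairwise order-compatible.

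For trees without an infinite branch we use induction on their rank. Let $W_0$ be the copy of $W$ attached to $uv$. For an edge $e$ of $W_0$ of level $n$, let $U_e$ consist of $e$ and everything built on it in $U_T$. This is either a single edge or a copy of $U_{T'}$ for the tree $T'=\{t:n^\frown t\in T\}$ of smaller rank. So the ends of $e$ are not related by $\approx$ in $U_e$.

Suppose that infinitely many paths other than $uv$ witness $u\approx v$ in $U_T$. Each of them runs through graphs $U_e$ along a $u$--$v$ path in $W_0$, its \emph{projection}. No edge $e$ lies on the projections of infinitely many of them, for infinitely many would then traverse $U_e$ in the same direction and relate its ends by $\approx$. So we can greedily select infinitely many edge-disjoint projections. These are pairwise order-compatible, which is impossible in the $\Omega$-graph $W$.
\end{proof}

\section{Tight and topological minors}\label{sec:tight}

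\noindent Let $\ell=(\ell_1,\ell_2,\ldots)$ be a sequence of integers $\ell_n\ge5$, and put $V_0:=\{0,1\}$. Obtain $V_n$ by dividing each interval between consecutive points of $V_{n-1}$ into $\ell_n$ equal parts, at points $x_0<\dots<x_{\ell_n}$. For each such interval, take the edges of the path
\begin{equation}\label{eq:path}
x_0\,x_1\,x_3\,x_2\,x_4\,x_5\cdots x_{\ell_n}
\end{equation}
as edges of \emph{level $n$}. This defines a graph $W(\ell)$ on $\bigcup_nV_n$. It is planar: draw the vertices on a line, the edges $x_2x_4$ below it, and all other edges above it. Note that
\begin{equation}\label{eq:sep}
\parbox{.85\textwidth}{\emph{if $x<y$ lie in $V_n$, then every $x$--$y$ path using only levels greater than $n$ stays in $[x,y]$ and visits all of $V_n\cap[x,y]$ in increasing order.}}
\end{equation}

Kurkofka's proof for $W$ shows that $W(\ell)$ is an $\Omega$-graph; we recall it. The edges of level $n$ form a path through all of $V_n$, so $W(\ell)$ is infinitely edge-connected. Suppose that a family of paths witnesses $x\approx y$, where $x<y$ lie in $V_n$. Some member $P$ uses only levels greater than $n$. If $m$ is the greatest level on $P$, then $P$ contains an entire path \eqref{eq:path} of level $m$, and so is not increasing. Another member uses only levels greater than $m$. By \eqref{eq:sep}, it is not order-compatible with $P$.

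The diagonal argument in part (ii) below adapts one that Knappe and Kurkofka~\cite{KK} use for infinitely edge-connected graphs.

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
(i) Put $W':=W(5,5,\ldots)$. Let $G$ be an $\Omega$-graph, with $L$ and $H$ as in Section~\ref{sec:main}. All intervals of $L$ are twisted. In particular $L$ is dense, since two consecutive elements would form a straight interval.

By recursion on $n$ we choose disjoint finite sets $B_w\subset L$ for $w\in V_n$, each connected in $H$. For consecutive points $w<w'$ of $V_n$ we also reserve an interval with lower end in $B_w$ and upper end in $B_{w'}$. The interiors of these intervals will avoid each other and all sets chosen so far. Start with $B_0:=\{u\}$, $B_1:=\{v\}$ and $[u,v]$.

Let $[x,y]$ be reserved for $x_0$ and $x_5$. By density and Lemma~\ref{lem:twist}, there is a twist with $x<p<r<q<s<y$. By \eqref{eq:convex}, there are paths $R_1$, $R_2$, $R_3$ in $H$ that lie in $[x,p]$, $[r,q]$, $[s,y]$ respectively and join the ends of these intervals. Put
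\[ B_{x_1}:=V(R_1-x),\quad B_{x_2}:=\{r\},\quad B_{x_3}:=V(R_2-r),\quad B_{x_4}:=V(R_3-y). \]
The edges of \eqref{eq:path} are represented, in this order, by the first link of $R_1$, by $pq$, by the first link of $R_2$, by $rs$, and by the last link of $R_3$. For the next step, reserve
\[ [x,\min B_{x_1}],\quad[p,r],\quad[r,\min B_{x_3}],\quad[q,s],\quad[\max B_{x_4},y]. \]
To pass to $G$, add the inner vertices of the finitely many links just used to the four new sets. No set is changed later, so $W'$ is a tight minor of $G$.

For the second claim, note that the sets $\{x_0,x_1,x_4,x_5\}$ and $\{x_1,x_2,x_3,x_4\}$ are the parts of a tree-decomposition of $W'$ of adhesion two. The torsos of the parts of the first kind have no $K^4$ minor. The parts of the second kind, the \emph{cores}, are pairwise disjoint. By \eqref{eq:helly}, for each model of $K^4$ in $W'$ some core meets all four branch sets.

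For $n\ge2$, each of $W$, $Z_K$ and $Z_F$ contains a subdivision of $K^4$ with branch vertices $0,1/3^n,2/3^n,3/3^n$ in which $0$ is adjacent to $2/3^n$. This gives a model of $K^4$ that has $\{0\}$ and $\{2/3^n\}$ among its branch sets. So in any model of one of these three graphs in $W'$, the branch sets of $0$ and $2/3^n$ meet a common core. Each core serves at most three values of $n$. Hence the branch set of $0$ meets infinitely many cores and is infinite.

(ii) Let $X_1,X_2,\ldots$ be counterexamples. In $X_i$, fix edge-disjoint paths $Q_{i,1},Q_{i,2},\ldots$ between the two specified vertices. Choose an increasing sequence $\ell$ such that $\ell_n/2$ exceeds the length of $Q_{i,j}$ whenever $i\le n$ and $j\le2n$.

Suppose that $W(\ell)$ contains a subdivision of $X_i$. Let $Q'_j$ be the subdivided path $Q_{i,j}$, and let $x<y$ be its ends, with $x,y\in V_N$ say. There is $j_0$ such that for $j>j_0$ the path $Q'_j$ uses only levels greater than $N$, and so stays in $[x,y]$. By \eqref{eq:sep}, each vertex in $[x,y]$ lies on infinitely many of the paths $Q'_j$, and is therefore a branch vertex. Hence $Q'_j$ has the same length as $Q_{i,j}$ for $j>j_0$.

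Let $n\ge\max\{i,j_0\}$. The vertex $x$ sends exactly one edge of each level greater than $N$ into $[x,y]$. So one of the $n$ paths $Q'_{j_0+1},\ldots,Q'_{j_0+n}$ leaves $x$ by an edge of level $m\ge n$, where also $m>N$. This path must continue inside the interval between $x$ and its successor in $V_{m-1}$ until it reaches that successor. Each edge on the way covers at most a fraction $2/\ell_m$ of this interval. So the path has length at least $\ell_m/2\ge\ell_n/2$, contrary to the choice of $\ell$.
\end{proof}

\end{document}
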